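# Concurrent stochastic parity games on lossy channel systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdulla, Clemente, Mayr and Sandberg proved that turn-based almost-sure parity games with a finite attractor are determined under finite-memory strategies, and are decidable on lossy channel systems. We extend both statements to concurrent games, with arbitrary monitoring of the opponent's actions. With colours $0,\dots,2k$, each player needs $k+1$ states of private randomised memory, and this is optimal. We then settle what happens at thresholds other than 0 and 1. In turn-based games memoryless strategies remain as good as deterministic finite-memory ones, but determinacy fails. Optimal probabilities cannot be approximated, even for one player and a reachability objective. The last result solves an open problem of Bertrand, Bouyer, Brihaye, Fournier and Vandenhove.

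## 1. Previous results

Our starting point is the following theorem.

**Theorem A** ([1, Lemma 4.2, Theorems 4.3 and 5.1]). *In a turn-based stochastic parity game with a finite attractor there are a set $W$ and pure memoryless strategies $f_0,f_1$ with the following property. Against every deterministic finite-memory strategy, $f_0$ wins almost surely from $W$, and $f_1$ wins with positive probability from the complement of $W$. For games on lossy channel systems, $W$ is effectively regular.*

The restriction to finite memory cannot be dropped. Without it the problem is undecidable, even with one player [2].

**Concurrent games.** Stan, Najib, Lin and Abdulla [3] introduced concurrent games on lossy channels. They solved qualitative reachability and safety objectives, and almost-sure Büchi objectives, under unrestricted strategies. They do not solve parity games, and they avoid finite-memory strategies because these "do not ensure determinacy".

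Finite concurrent parity games were solved by de Alfaro and Henzinger [4] for unrestricted strategies. Chatterjee [5] solved them when one player has deterministically updated finite memory. Private randomised memory is known to help in finite games with simpler objectives. Cristau, David and Horn [6] showed that two such memory states suffice for positive safety; see also Bertrand, Genest and Gimbert [7].

**Quantitative questions.** For one-player probabilistic lossy channel systems (NPLCSs), Bertrand et al. [8] showed that the infimum probability of reaching a target can be approximated. They also showed that it is undecidable whether the supremum equals 1. They approximate the supremum under an extra hypothesis and state the general approximation problem as open.

## 2. Definitions and new results

A **game** $G$ has a set $S$ of states, each with a colour in $\{0,\dots,2k\}$. At a state $s$, Players 0 and 1 simultaneously choose actions $a\in A(s)$ and $b\in B(s)$ from nonempty countable sets. The next state $s'$ is drawn from a distribution with countable support $\mathrm{Post}(s,a,b)$.

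Player $i$ then receives the **observation** $(\gamma_i(s,a,b),s')$. The signal functions $\gamma_0,\gamma_1$ are arbitrary, so they may reveal all, part or none of the opponent's action. Player 0 wins if the largest colour seen infinitely often is even. Otherwise Player 1 wins.

A game is **turn-based** if at each state the successor is chosen by one of the players or by chance. A **finite attractor** is a finite set $F\subseteq S$ that is reached almost surely from every state, however the actions are chosen as functions of the history.

A finite-memory strategy, or **machine**, consists of:

- a finite memory set $M$, with an initial distribution that may depend on the initial state;
- a distribution $\alpha(s,m)$ on the player's actions, for each state $s$ and memory $m$;
- a distribution $\mu(s,m,a,o)$ for the next memory, given also the player's own action $a$ and observation $o$.

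The memory and the random choices are private. A machine is **pure** if it uses no randomness, and **memoryless** if $|M|=1$. The finite-memory strategies of [1] are pure machines.

**Theorem 1 (determinacy and optimal memory).** *Let $G$ be a game with a finite attractor and colours in $\{0,\dots,2k\}$. There are a set $W\subseteq S$ and machines $\sigma^*,\tau^*$ for Players 0 and 1, with $k+1$ memory states each, such that:*

*(a) From every state in $W$, $\sigma^*$ wins almost surely against every machine.*

*(b) From every state outside $W$, $\tau^*$ wins with positive probability against every machine.*

*Moreover:*

*(c) For $k\ge1$, neither memory bound can be lowered, even for finite games. Determinacy fails if memory must be initialised and updated deterministically.*

*(d) If $G$ is turn-based, then $W$ is the set of Theorem A, and $f_0,f_1$ can serve as $\sigma^*,\tau^*$.*

To my knowledge, (a)–(c) are new even for finite games. Exchanging the players and adding 1 to all colours gives the dual statement.

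A **concurrent lossy channel game** has finitely many control states and FIFO channels over a finite alphabet. Its states are configurations $(q,x)$, where $q$ is a control state and $x$ gives the channel contents. A set of configurations is **regular** if, for each $q$, it is a finite union of products of regular languages.

The configurations are partitioned into finitely many regular *classes*. The class determines the colour and the finite action sets. For each action pair it also determines the signals and a distribution on pairs $(\mathrm{op},q')$. Here $\mathrm{op}$ is a send $c!z$, a receive $c?z$, or $\mathrm{nop}$, and it must be executable throughout the class. The system moves to $(q',\mathrm{op}(x))$, and then each message is lost independently with probability $\lambda\in(0,1)$. This model includes the games of [1] and the two-player arenas of [3].

**Theorem 2 (decidability).** *In a concurrent lossy channel game played with machines, the almost-sure and positive winning sets of both players are effectively regular, and winning machines are computable. This holds for parity objectives and for every $\omega$-regular objective on sequences of classes.*

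Theorem A asserts that memoryless strategies suffice, that the game is determined, and that it can be solved. The next two theorems show that only the first assertion extends to other probability thresholds. Write $\Pr_s^{\sigma,\tau}$ for the probability that Player 0 wins from $s$.

**Theorem 3 (arbitrary thresholds).** *Let $\tau$, and $\sigma$ in (b), range either over all machines or over all pure machines.*

*(a) In a turn-based game with a finite attractor, for every pure machine $\sigma$ there is a pure memoryless $f$ with $\inf_\tau\Pr_s^{f,\tau}\ge\inf_\tau\Pr_s^{\sigma,\tau}$ for all states $s$.*

*(b) There is a turn-based lossy channel game with two colours, and a state $s$, such that $\sup_\sigma\inf_\tau\Pr_s^{\sigma,\tau}=0$ and $\inf_\tau\sup_\sigma\Pr_s^{\sigma,\tau}=1$.*

In an **NPLCS** [2, 8], a single player chooses an executable rule $q\xrightarrow{\mathrm{op}}q'$ at each step. There are no guards, and message losses are the only source of chance.

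**Theorem 4 (inapproximability).** *Fix $0<\varepsilon<1$. Consider NPLCSs with two channels and $\lambda=1/2$ in which the supremum probability of reaching a given control state is either 1 or at most $\varepsilon$. It is undecidable which case holds. This is true for pure memoryless, finite-memory and unrestricted strategies alike. Hence the supremum cannot be approximated within any fixed error below $1/2$.*

## 3. Proof of Theorem 1(a) and (b)

The recursion below follows the pattern of Zielonka [9] and of [1]. Hiding a random mode in the memory is an idea from [6, 7]. We nest such modes, and we add a saturation step to handle deviations that cannot be observed.

### 3.1 The induced Markov chain

Machines $\sigma,\tau$ with memories $M,N$ induce a Markov chain $\sigma\times\tau$ on $S\times M\times N$. A set of chain states is *closed* if no transition leaves it. A *BSCC* is a nonempty, closed, strongly connected set. It is *even* if its largest colour is even.

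**Lemma 1.** *From every state, the chain almost surely enters a BSCC and visits all states of that BSCC infinitely often.*

*Proof.* Once the machines' random choices are fixed, the actions are functions of the history. So the finite set $F\times M\times N$ is reached almost surely from every chain state. Hence almost surely some state $z$ of this set is visited infinitely often.

Only countably many states are reachable. For each pair $z,z'$ of them with $z'$ reachable from $z$, almost surely $z'$ is visited infinitely often if $z$ is. Thus almost surely all states reachable from $z$ are visited infinitely often. They can then all reach $z$, so they form a BSCC. ∎

Consequently every nonempty closed set contains a BSCC, and there are finitely many BSCCs. Player 0 wins almost surely exactly when all reachable BSCCs are even.

### 3.2 The procedure

A **subgame** $H$ consists of a set $S_H\subseteq S$ and, for $s\in S_H$, nonempty sets $A_H(s)\subseteq A(s)$ and $B_H(s)\subseteq B(s)$. We require $\mathrm{Post}(s,a,b)\subseteq S_H$ for these actions. Every nonempty subgame meets $F$, because the players can stay in it forever.

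For $T\subseteq S$, let $Y$ be the largest subset of $S_H\setminus T$ such that
$$B'(s)=\{b\in B_H(s):\mathrm{Post}(s,a,b)\subseteq Y\text{ for all }a\in A_H(s)\}$$
is nonempty for every $s\in Y$. It exists because sets with this property are closed under union. The subgame $\mathrm{Avoid}_1(H,T)$ has states $Y$ and action sets $A_H$ and $B'$. Define $\mathrm{Avoid}_0(H,T)$ symmetrically: it restricts Player 0 and keeps $B_H$.

The possible observations of Player 0 are
$$O(s,a,b)=\{\gamma_0(s,a,b)\}\times\mathrm{Post}(s,a,b),\qquad O_H(s,a)=\bigcup_{b\in B_H(s)}O(s,a,b).$$
The **saturation** $\mathrm{Sat}(H)$ is obtained from $H$ by enlarging $B_H(s)$ to
$$\{b\in B(s):O(s,a,b)\subseteq O_H(s,a)\text{ for all }a\in A_H(s)\}.$$
It is a subgame and $O_{\mathrm{Sat}(H)}=O_H$. In particular $\mathrm{Sat}$ is idempotent.

Let $[c]$ be the set of states of colour $c$. For a subgame $H$ with colours at most $2k$, define:

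```
Win(H,k):
  H := Sat(H)
  if k = 0: return H
  repeat:
     K := Avoid_1(H, [2k])
     repeat:
        D := Win(Avoid_0(K, [2k-1]), k-1)
        if D is empty: leave the inner loop
        K := Avoid_1(K, S_D)
     if K is empty: return H
     H := Sat(Avoid_0(H, S_K))
```

Each non-final iteration of the inner loop removes a nonempty subgame from $K$, and hence a state of $F$. The outer loop does the same to $H$. So the procedure terminates.

The variable $H$ is changed only by $\mathrm{Sat}$ and $\mathrm{Avoid}_0$. The result $E=\mathrm{Win}(H,k)$ therefore satisfies
$$\mathrm{Sat}(E)=E,\qquad S_E\subseteq S_H,\qquad A_E(s)\subseteq A_H(s),\quad B_E(s)\supseteq B_H(s)\quad(s\in S_E).\tag{1}$$
Let $W$ be the state set of $\mathrm{Win}(G,k)$.

### 3.3 The machine of Player 0

All machines are machines in the whole game $G$. A BSCC **looks like** a subgame $E$ if its game states lie in $S_E$ and, in every possible round from one of its states, Player 0's action $a$ and observation $o$ satisfy $a\in A_E(s)$ and $o\in O_E(s,a)$.

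A machine $\sigma$ **secures** $E$ if:

- it plays only actions of $A_E(s)$ at states $s\in S_E$; and
- for every machine $\tau$, every BSCC of $\sigma\times\tau$ that looks like $E$ is even.

**Lemma 2.** *$E=\mathrm{Win}(H,k)$ is secured by a machine with memory $M=\{0,\dots,k\}$.*

*Proof.* We use induction on $k$. For $k=0$ all colours in $E$ are 0, and any memoryless choice of actions in $A_E$ works.

Let $k\ge1$. The last iteration of the outer loop computes
$$K_0=\mathrm{Avoid}_1(E,[2k]),\qquad D_l=\mathrm{Win}(\mathrm{Avoid}_0(K_l,[2k-1]),k-1),\qquad K_{l+1}=\mathrm{Avoid}_1(K_l,S_{D_l})$$
for $0\le l<r$, and $K_r$ is empty. The sets $S_{D_l}$ are pairwise disjoint. Player 0 has the actions $A_E$ in every $K_l$. By (1),
$$A_{D_l}(s)\subseteq A_E(s),\qquad B_{D_l}(s)\supseteq B_{K_l}(s)\qquad(s\in S_{D_l}).\tag{2}$$
By induction, some machine $\sigma_l$ with memory $\{0,\dots,k-1\}$ secures $D_l$.

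Call $(s,m)\in S_E\times M$ *committed* if $m<k$ and $s$ lies in some $S_{D_l}$. Otherwise call it *probing*. Define $\sigma$ as follows.

- At a committed pair with $s\in S_{D_l}$, play as $\sigma_l$. If the observation lies in $O_{D_l}(s,a)$, update as $\sigma_l$. Otherwise set the memory to $k$.
- At a probing pair, play a distribution with support $A_E(s)$, and draw the next memory uniformly from $M$.

The initial memory and the behaviour outside $S_E$ are arbitrary. Let $\tau$ be a machine, and let $Z$ be a BSCC of $\sigma\times\tau$ that looks like $E$.

*Case 1: all states of $Z$ are committed.* Then memory $k$ does not occur in $Z$. So at a state of $Z$ over $S_{D_l}$, every possible observation lies in $O_{D_l}$, and the next game state is again in $S_{D_l}$. Thus, for a single $l$, the set $Z$ is a BSCC of $\sigma_l\times\tau$ that looks like $D_l$. It is therefore even.

*Case 2: $Z$ contains a probing state.* Let
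$$R=\{(s,n):(s,m,n)\in Z\text{ for all }m\in M\}.$$
The set $R$ is nonempty, because any memory can follow a probing state.

Suppose $(s,n)\in R$, and $(s,m,n)$ can move to $(s',m',n')$ under actions $a,b$. Then $a\in A_E(s)$. So the same $a,b,s',n'$ are possible from the probing state $(s,k,n)\in Z$, followed by any memory of Player 0. Hence $(s',n')\in R$. The states of $Z$ over $R$ thus form a nonempty closed set, and so
$$Z=\{(s,m,n):(s,n)\in R,\ m\in M\}.\tag{3}$$

Let $Y$ be the set of game states of $Z$. For $s\in Y$, let $V(s)\neq\emptyset$ be the set of actions that $\tau$ may play at some $(s,n)\in R$. Every pair in $A_E(s)\times V(s)$ can be played at a state $(s,k,n)\in Z$. Therefore
$$\mathrm{Post}(s,a,b)\subseteq Y\quad\text{and}\quad O(s,a,b)\subseteq O_E(s,a)\qquad(s\in Y,\ a\in A_E(s),\ b\in V(s)).\tag{4}$$

Say that $(Y,V)$ *fits* a subgame $K$ if $Y\subseteq S_K$ and $V(s)\subseteq B_K(s)$ on $Y$. Since $E$ is saturated, (4) shows that $(Y,V)$ fits $E$. For $K\in\{E,K_0,\dots,K_r\}$, (4) also shows that if $(Y,V)$ fits $K$ and $Y\cap T=\emptyset$, then it fits $\mathrm{Avoid}_1(K,T)$.

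Suppose $Y$ has no state of colour $2k$. Then $(Y,V)$ fits $K_0$, but it does not fit the empty subgame $K_r$. So for some $l<r$ it fits $K_l$ and $Y$ meets $S_{D_l}$. Consider
$$Z'=\{(s,m,n)\in Z:s\in S_{D_l},\ m<k\}.$$
By (3) this is a nonempty proper subset of $Z$. At its states Player 0 plays in $A_{D_l}(s)$. Player 1 plays in $V(s)\subseteq B_{K_l}(s)\subseteq B_{D_l}(s)$, by (2). So every observation lies in $O_{D_l}$, and $Z'$ is closed. This contradicts strong connectivity of $Z$.

Hence $Z$ contains colour $2k$, the largest possible colour in $E$, and $Z$ is even. ∎

For $E=\mathrm{Win}(G,k)$, (1) gives $B_E(s)=B(s)$ on $W$. Under a machine $\sigma^*$ securing $E$, every BSCC reachable from $W$ therefore looks like $E$. This proves (a).

### 3.4 The machine of Player 1

Let $\sigma$ be a machine of Player 0, with components $M,\alpha,\mu$. A set $C\subseteq S\times M$ **lives in** a subgame $H$ if, for every $(s,m)\in C$:

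- $s\in S_H$ and $\operatorname{supp}\alpha(s,m)\subseteq A_H(s)$; and
- $(s',m')\in C$ whenever $a\in\operatorname{supp}\alpha(s,m)$, $o=(\gamma,s')\in O_H(s,a)$ and $m'\in\operatorname{supp}\mu(s,m,a,o)$.

Suppose $C$ lives in $H$. Then two facts hold.

**(L1)** $C$ lives in $\mathrm{Sat}(H)$, because $O_{\mathrm{Sat}(H)}=O_H$.

**(L2)** If the set $Y$ of game states of $C$ misses $T$, then $C$ lives in $\mathrm{Avoid}_0(H,T)$. Indeed, every action played at $(s,m)\in C$ keeps the play in $Y$ against all of $B_H(s)$.

For memoryless $\tau$, we regard $\sigma\times\tau$ as a chain on $S\times M$.

**Lemma 3.** *For each call $\mathrm{Win}(H,k)$ there are memoryless machines $\tau_1,\dots,\tau_k$ of Player 1 with the following property. Let $\sigma$ be any machine and let $C$ live in $H$. If, for each $j$, every BSCC of $\sigma\times\tau_j$ contained in $C$ is even, then $C$ lives in $\mathrm{Win}(H,k)$.*

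*Proof.* We use induction on $k$. For $k=0$ the claim is (L1).

Let $k\ge1$, and let $\mathcal K$ be the family of nonempty subgames $K$ with which the inner loop ends. Their state sets are pairwise disjoint. For $K\in\mathcal K$, put $K^-=\mathrm{Avoid}_0(K,[2k-1])$. The exit condition says that $\mathrm{Win}(K^-,k-1)$ is empty. Induction gives machines $\tau^K_1,\dots,\tau^K_{k-1}$ for this call.

On each $S_K$, let $\tau_j$ agree with $\tau_j^K$ for $j<k$, and let $\tau_k$ play a distribution with support $B_K(s)$. Elsewhere the $\tau_j$ are arbitrary.

Let $\sigma$ and $C$ satisfy the hypothesis. We show that $C$ lives in every successive value of the variable $H$. By (L1) and (L2), it suffices to show that if $C$ lives in the current $H$, then $C$ misses $S_K\times M$ for the $K\in\mathcal K$ computed from $H$.

Suppose not. On $S_K$ we have $A_K=A_H$ and $B_K\subseteq B_H$. So $C\cap(S_K\times M)$ is a nonempty closed set of $\sigma\times\tau_k$, and it contains a BSCC $Z$. Since $\tau_k$ plays all of $B_K$, the set $Z$ lives in $K$.

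By hypothesis $Z$ is even, and all colours in $K$ are at most $2k-1$. Hence $Z$ has no state of colour $2k-1$. By (L2), $Z$ lives in $K^-$.

For $j<k$, every BSCC of $\sigma\times\tau_j^K$ inside $Z$ is a BSCC of $\sigma\times\tau_j$ inside $C$, and so is even. By induction $Z$ lives in the empty subgame $\mathrm{Win}(K^-,k-1)$. This is impossible because $Z\ne\emptyset$. ∎

Take $\tau_1,\dots,\tau_k$ for the call $\mathrm{Win}(G,k)$. The machine $\tau^*$ has memory $\{0,\dots,k\}$, initially uniform.

- In memory 0, it plays a distribution with support $B(s)$ and redraws its memory uniformly.
- In memory $j\ge1$, it plays $\tau_j$ and keeps memory $j$.

Suppose $\sigma$ wins almost surely against $\tau^*$ from $s_0$. Let $C$ be the set of pairs $(s,m)$ such that $(s,m,0)$ is reachable. Then $C$ lives in $G$ and contains a pair over $s_0$.

Whenever memory 0 is drawn, memory $j$ could have been drawn instead. So $(s,m,j)$ is reachable for all $(s,m)\in C$ and all $j$. Every BSCC of $\sigma\times\tau_j$ inside $C$ thus gives a reachable BSCC of $\sigma\times\tau^*$, and is even. Lemma 3 yields $s_0\in W$. This proves (b).

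## 4. Proof of Theorem 1(c) and (d)

**The memory bounds are optimal.** The game $G_k$ has a state $h$ of colour 0 and states $t_0,\dots,t_{2k}$. State $t_j$ has colour $j$ and leads back to $h$. At $h$, the players choose $a,b\in\{0,\dots,k\}$. The play moves to $t_{2a}$ if $a=b$, and to $t_{2\max(a,b)-1}$ otherwise. The signals reveal the actions, so $\mathrm{Sat}$ is the identity.

We claim that $\mathrm{Win}(G_k,k)=G_k$. This is clear for $k=0$. For $k\ge1$, avoiding $[2k]$ removes $t_{2k}$ and the action $b=k$. Avoiding $[2k-1]$ then removes $t_{2k-1}$ and the action $a=k$, leaving $G_{k-1}$. By induction $D=G_{k-1}$. This contains $h$, so the next $K$ is empty, proving the claim.

Now let $k\ge1$ and make $t_{2k}$ absorbing. Player 0 still wins almost surely from $h$. Consider any machine that wins with positive probability against each constant action $b$.

- Against $b=k$, it must sometimes play $k$.
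- Against $b<k$, the state $t_{2k}$ is unreachable, so there is an even BSCC through $h$. Let $a$ be the largest action played at $h$ in this BSCC. Its largest colour is $2a-1$ if $a>b$, and $2b-1$ if $a<b$. So $a=b$.

Thus for each $b\in\{0,\dots,k\}$ some memory $m$ has $\max\operatorname{supp}\alpha(h,m)=b$. This requires $k+1$ memory states.

For Player 1, exchange the players, add 1 to all colours, and recolour the absorbing state with 1. The colours lie in $\{0,\dots,2k\}$, and the same argument applies.

**Deterministic memory does not give determinacy.** Use the original game $G_1$. If a machine initialises and updates its memory deterministically, a pure machine of the opponent can track that memory.

Against such a machine of Player 0, Player 1 plays 1 when Player 0 is certain to play 0, and plays 0 otherwise. Colour 2 never occurs. At each visit to $h$, colour 1 follows with probability bounded away from 0. So Player 1 wins almost surely.

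Against such a machine of Player 1, Player 0 plays 1 exactly when Player 1 may play 1. Whenever colour 1 is possible, colour 2 has probability bounded away from 0. So Player 0 wins almost surely.

Neither player therefore has even a positively winning machine of this kind. This proves (c).

**Turn-based games.** Fix a pure memoryless strategy $f$. Suppose a machine $\tau$ of the opponent wins against $f$ from $s$, either almost surely or with positive probability. We construct a pure memoryless strategy that wins in the same sense. By Theorem A, this proves (d).

Let $X_1,\dots,X_r$ be the projections to $S$, as directed graphs, of the reachable BSCCs won by $\tau$. Let $X_{r+1}$ be the projection of the whole reachable part of the chain. Each $X_l$ contains all chance moves and all $f$-moves from its vertices. For $l\le r$, choose $z_l\in X_l$ of maximal colour.

For a state $t\in X_{r+1}$, let $l(t)$ be the least $l$ with $t\in X_l$. If the opponent owns $t$, the new strategy moves as follows.

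- If $l(t)\le r$, it follows a shortest nonempty path in $X_{l(t)}$ to $z_{l(t)}$.
- Otherwise it follows a shortest path in $X_{r+1}$ to $X_1\cup\dots\cup X_r$. If there is none, it takes any edge of $X_{r+1}$.

Along plays, $l(\cdot)$ never increases, so it is constant on each reachable BSCC. A BSCC with constant $l\le r$ lies in $X_l$ and contains $z_l$, so the opponent wins it.

If $\tau$ wins with positive probability, a state with $l\le r$ is reachable from $s$ under the new strategy. If $\tau$ wins almost surely, such a state is reachable from every vertex of $X_{r+1}$, so every reachable BSCC has $l\le r$. ∎

## 5. Proof of Theorem 2

**Finite attractor.** As in [1], the configurations with empty channels form a finite attractor. Indeed, the number $X_n$ of messages satisfies $\mathbb E X_{n+1}\le(1-\lambda)(\mathbb E X_n+1)$. By Fatou's lemma, $\liminf X_n<\infty$ almost surely. Whenever $X_n\le L$, the channels become empty in the next step with probability at least $\lambda^{L+1}$.

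So Theorem 1 applies. Call a subgame *regular* if its state set is regular and each action is allowed on a regular set of configurations. It remains to compute $\mathrm{Avoid}_i$ and $\mathrm{Sat}$ on regular subgames.

Let $\preceq$ be the channelwise subword order on configurations with equal control states. Regular sets have decidable emptiness. They are effectively closed under Boolean operations, upward closure, and preimages of channel operations [1, Section 5.2].

Let $\Delta(s,a,b)$ be the finite set of possible pairs $(\mathrm{op},q')$. It depends on $s=(q,x)$ only through its class. The set $\mathrm{Post}(s,a,b)$ is the downward closure of
$$\{(q',\mathrm{op}(x)):(\mathrm{op},q')\in\Delta(s,a,b)\}.\tag{5}$$

**Computing $\mathrm{Avoid}_1(H,T)$ for regular $T$.** Put $Y_0=S_H\setminus T$ and
$$Y_{n+1}=\{s\in Y_0:\exists b\in B_H(s)\ \forall a\in A_H(s)\ \ \mathrm{Post}(s,a,b)\subseteq Y_n\}.$$
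Let $U_n$ be the upward closure of $S\setminus Y_n$. Then $\mathrm{Post}(s,a,b)\subseteq Y_n$ exactly when the set (5) misses $U_n$. So $Y_{n+1}$ is effectively regular and is determined by $U_n$.

The sets $Y_n$ decrease, so the upward-closed sets $U_n$ increase. By Higman's lemma [10] the $U_n$ stabilise, and hence so do the $Y_n$. The stable set is the state set of $\mathrm{Avoid}_1(H,T)$. The same test computes the allowed actions. The case of $\mathrm{Avoid}_0$ is symmetric.

**Computing $\mathrm{Sat}(H)$.** The inclusion $O(s,a,b)\subseteq O_H(s,a)$ holds exactly when, for every $(\mathrm{op},q')\in\Delta(s,a,b)$, there are $b'\in B_H(s)$ and $(\mathrm{op}',q')\in\Delta(s,a,b')$ with
$$\gamma_0(s,a,b')=\gamma_0(s,a,b)\qquad\text{and}\qquad\mathrm{op}(x)\preceq\mathrm{op}'(x).$$

Rank the operations by receive $<$ nop $<$ send. For executable operations, $\mathrm{op}(x)\preceq\mathrm{op}'(x)$ holds exactly when $\mathrm{op}=\mathrm{op}'$ or $\mathrm{op}$ has smaller rank. Indeed, smaller rank gives $\mathrm{op}(x)\preceq x\preceq\mathrm{op}'(x)$. Larger rank gives larger total length. Distinct operations of equal rank give distinct contents of equal total length.

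The inclusion thus depends only on $a$, $b$, the class of $s$, and the set $B_H(s)$. So $\mathrm{Sat}(H)$ is effectively regular.

Hence $\mathrm{Win}(G,k)$ is computable. So are the machines of Section 3, using uniform distributions, regular tests and subword tests. Exchanging the players gives the other two winning sets.

For an $\omega$-regular objective, take the product with a deterministic parity automaton reading the classes. The product is again a concurrent lossy channel game. Both players can track the automaton in finite memory, so machines translate in both directions. ∎

## 6. Proof of Theorem 3

**(a)** We adapt the value-class method for finite games [11]. Let $g(s,m)$ be the infimum, over pure machines $\tau$, of the probability that $\sigma$ wins from $s$ when started with memory $m$. Let $m_t$ be its memory after a move from $(s,m)$ to $t$. Then:

- $g(s,m)\le g(t,m_t)$ if Player 1 owns $s$ and $t$ is any successor, or if Player 0 owns $s$ and $t$ is the move of $\sigma$.
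- $g(s,m)\le\sum_t p(s,t)\,g(t,m_t)$ if $s$ is a chance state with transition probabilities $p(s,t)$.

These hold because, after one step, Player 1 can switch to a nearly optimal pure machine. At a chance state it suffices to do so for finitely many $t$ carrying almost all the probability.

Put $v(s)=\max_m g(s,m)$, and call $(s,m)$ *tight* if $g(s,m)=v(s)$. Apply the inequalities at tight pairs. No move of Player 1 decreases $v$, chance does not decrease it in expectation, and the move of $\sigma$ at a tight pair does not decrease it.

Build a game $G'$ in two steps. First delete the moves of Player 0 that decrease $v$. Then redirect every remaining edge $s\to t$ with $v(t)\ne v(s)$ or $v(s)=0$ to a new sink $\top$ of colour 0. The set $F\cup\{\top\}$ is a finite attractor of $G'$.

Let $\tilde\sigma$ play in $G'$ like $\sigma$, except that it starts with a tight memory and replaces every non-tight memory by a tight one. Fix a pure memoryless opponent, and let $Z$ be a reachable BSCC not over $\top$. No edge of $Z$ is redirected, so $v$ equals a constant $c>0$ on $Z$.

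At a pair of $Z$ we have $g(s,m)=c$, and $g(t,m_t)\le v(t)=c$ for every possible successor $t$. The inequalities above force $g(t,m_t)=c$. So no replacement occurs in $Z$, and $Z$ is also a BSCC for $\sigma$ in $G$. If it were odd, $g$ would vanish on it. Hence $Z$ is even.

Thus $\tilde\sigma$ wins $G'$ almost surely from every state against every pure memoryless opponent. By Theorem 1(d), a pure memoryless strategy $f'$ wins $G'$ almost surely from every state against every machine. Lift $f'$ to a strategy $f$ in $G$ by undoing the redirection.

Under $f$ and any machine $\tau$, the sequence $v(s_n)$ is a bounded submartingale, so it converges almost surely. By Lemma 1, $v$ is constant on every reachable BSCC. If the constant is positive, that BSCC is also a BSCC for $f'$ in $G'$, and so is even. Therefore
$$\Pr\nolimits_s^{f,\tau}\ \ge\ \Pr(\lim v(s_n)>0)\ \ge\ \mathbb E[\lim v(s_n)]\ \ge\ v(s).$$
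This proves (a) for both classes of opponents.

**(b)** Use one channel with one letter $z$. For $i\in\{0,1\}$, Player $i$ owns control states $p_i,r_i,w_i,d_i$, all of colour $1-i$. The rules are
$$p_i\xrightarrow{!z}p_i,\quad p_i\to r_i,\quad r_i\xrightarrow{?z}w_i,\quad r_i\to d_i,\quad w_i\to w_i,\quad w_i\to p_{1-i},\quad d_i\to d_i,$$
where unlabelled rules are nop. The play starts in $p_0$ with an empty channel. A player who keeps the turn forever loses.

Fix a machine of Player $i$. The opponent $j=1-i$ uses the following pure memoryless strategy. She sends until the channel holds at least $L$ messages, moves to $r_j$, and reads if possible. She then waits in $w_j$ until the channel is empty and passes the turn. Each of her turns ends in $d_j$ with probability at most $\lambda^L$, and otherwise is almost surely passed on.

Each turn of Player $i$ starts with an empty channel and one of finitely many memory states. From each of these, he keeps the turn forever with positive probability. Either he stays in $p_i$, or he moves to $r_i$ and all messages may be lost in that step. So this probability is at least some $\kappa>0$ independent of $L$.

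The expected number of turns of Player $j$ is therefore at most $1/\kappa$. Player $i$ wins with probability at most $\lambda^L/\kappa$, which tends to 0 as $L\to\infty$. ∎

## 7. Proof of Theorem 4

We reduce from probabilistic automata. The amplification by two competing tracks follows the idea of Gimbert and Oualhadj [12], and channel-cleaning gadgets appear in [2]. The difficulty here is that an NPLCS has neither fair coins nor emptiness tests. Any rule that recovers from a lost message can also be used to discard an unwelcome outcome. We arrange that doing so never helps.

### 7.1 The undecidable problem

A *coin automaton* has a finite state set $Q$, an initial state $q_0$, a set of final states, and a map $\delta:Q\times\Sigma\times\{0,1\}\to Q$. It uses one fair bit per input letter. Let $P(w)$ be the probability that it accepts $w$.

It is undecidable whether $P(w)>1/2$ for some $w$. To see this, start from the undecidability of whether a rational probabilistic automaton accepts some word with probability greater than a given rational threshold [13, 12]. Subtract the threshold from the final vector and clear denominators. This gives nonnegative integer matrices $M_z$ and an integer vector $f$, and the question becomes whether $e_1M_wf>0$ for some $w$.

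Let $J$ be a power of two bounding all row sums and all $|f_q|$. On letter $z$, move from $q$ to $q'$ with probability $M_z(q,q')/J$, and otherwise to a sink. On a new end letter, move to an absorbing accepting or rejecting state. Accept with probability $(1+f_q/J)/2$ from $q$, and with probability $1/2$ from the sink. The word $w$ followed by the end letter is accepted with probability
$$\frac12+\frac{e_1M_wf}{2J^{|w|+1}}.$$
Finally, spread each move over $\log_2(2J)$ letters, ignoring the extra letters and using non-final intermediate states. The result is a coin automaton.

### 7.2 The system

Fix a coin automaton and $e\ge1$ with $\eta=2^{-e}\le\varepsilon$. The channel `in` has alphabet $\Sigma\cup\{\#,\dashv,\square\}$. The channel `coin` has alphabet $\{0,1,2,3,4\}$, and operations on digits refer to it. A message sent at step $t$ survives until step $t+j$ with probability $2^{-j}$.

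**Preparation.** The system starts in the control state *write* with empty channels. There the player may do nop, send any letter on `in`, or start a *trial*. A trial ends in *goal*, *dead* or *clean*.

In *clean*, the player may loop with $!3$ or move by $?3$ to *clean′*. In *clean′*, he may loop with $!4$ or move by $?4$ to *write*. The states *goal* and *dead* are absorbing. Every other control state has a nop rule to *dead*, so there are no deadlocks.

Trials send only 0, 1 and 2. It follows inductively that **in *write*, the channel `coin` contains only 4s**. Indeed, on entering *clean* it contains no 3. A 3 can then be read only after all older messages are gone, which leaves only 3s. Likewise, reading a 4 leaves only 4s.

**The gadget $\mathrm{test}(j)$.** Perform $!1$, then $j-1$ nops, and then either $?1$ (*success*) or nop (*failure*). From an empty `coin` channel, success is available with probability $2^{-j}$.

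**The gadget toss.** Perform $!0,!1,!2$, followed by one of two sequences:

- $?0,\ ?2,\ \mathrm{nop},\ \mathrm{nop}$, giving outcome 0;
- $?1,\ ?2,\ !2,\ ?2$, giving outcome 1.

Start from an empty `coin` channel. Outcome 0 requires the 0 to survive to step 4, the 1 to be lost before step 5, and the 2 to survive to step 5. This has probability $\frac18\cdot\frac78\cdot\frac14=\frac7{256}$.

Outcome 1 requires the 0 to be lost before step 4, the 1 to survive to step 4, the first 2 to step 5, and the second 2 to step 7. This has probability $\frac78\cdot\frac14\cdot\frac14\cdot\frac12=\frac7{256}$.

The two events are disjoint, and a completed toss leaves `coin` empty.

**Trials.** A trial starts with $\mathrm{test}(e)$. Success leads to track A, which stores an automaton state $q$, initially $q_0$. Failure leads to track B.

Both tracks run in cycles of exactly 13 steps, padded with nops. The first step of a cycle reads a letter $z$ from `in`. If $z=\square$, or if $z$ equals the letter read in the previous cycle, nothing more is done. Otherwise the cycle proceeds as follows.

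| $z$ | Track A | Track B |
|---|---|---|
| in $\Sigma$ | toss; on outcome $\beta$, set $q:=\delta(q,z,\beta)$ | test(3), then test(1) four times |
| $\#$ | if $q$ is final, set $q:=q_0$; otherwise go to *clean* | test(1) |
| $\dashv$ | if $q$ is final, go to *goal*; otherwise go to *clean* | test(1); on failure go to *dead* |

On track A, every control state also has a nop rule to *clean*. On track B, every successful test leads immediately to *clean*. Each cycle consumes a letter of `in`, so every trial ends.

### 7.3 Analysis of one trial

Represent losses by independent geometric lifetimes. Use one for each message initially in `in`, and one for each step of the trial, assigned to the message sent at that step if there is one.

The reads from `in` are scheduled at fixed steps $t_1<t_2<\cdots$, the same on both tracks. So the lifetimes in `in` determine the sequence that would be read if the reads continued until that channel was empty. This sequence does not depend on the player's choices during the trial or on the other lifetimes.

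Collapse its consecutive repetitions, delete $\square$, and cut after the first $\dashv$. Call the result $u$. If $u=w_1\#\cdots\#w_r\dashv$ with $w_l\in\Sigma^*$ and $n=\sum_l|w_l|$, put
$$x(u)=\Big(\frac7{128}\Big)^{n}\prod_{l=1}^rP(w_l),\qquad y(u)=\Big(\frac7{128}\Big)^{n}\,2^{-r}.$$
If $u$ contains no $\dashv$, put $x(u)=y(u)=0$.

Condition on the history before the trial and on the lifetimes in `in`. Then every strategy satisfies
$$\Pr(\text{trial ends in }goal)\le\eta\,x(u),\qquad\Pr(\text{trial ends in }dead)\ge(1-\eta)\,y(u).\tag{6}$$

For the first bound, the message of the initial test must survive, which has probability $\eta$. Reading it leaves `coin` empty. Then all $n$ tosses must be completed, with outcomes that make every $w_l$ accepted. There are $2^n\prod_lP(w_l)$ such outcome sequences, and each is available with probability $(7/256)^n$.

For the second bound, consider the event that the messages of the initial test and of all tests scheduled on track B are lost before their reading steps. Since $\frac78\cdot2^{-4}=\frac7{128}$, this event has probability $(1-\eta)y(u)$. On this event no test can succeed, so the trial ends in *dead*.

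### 7.4 The two cases

**Suppose $P(w)\le1/2$ for all $w$.** Then $x(u)\le y(u)$ for every $u$. Taking expectations in (6) and summing over trials gives, for every strategy,
$$(1-\eta)\Pr(\Diamond goal)\le\eta\Pr(\Diamond dead)\le\eta\,\big(1-\Pr(\Diamond goal)\big).$$
Hence $\Pr(\Diamond goal)\le\eta\le\varepsilon$.

**Suppose $P(w)>1/2$ for some $w$.** Fix $r\ge1$, and put $u^*=(w\#)^{r-1}w\dashv$, $x=x(u^*)$ and $y=y(u^*)\le\frac12$. Insert $\square$ between consecutive letters of $u^*$, obtaining $z_1\cdots z_h$. We will load `in` with
$$\hat u=z_1^{N_1}\cdots z_h^{N_h}.$$

Choose the $N_l$ successively. Put $L=N_1+\dots+N_{l-1}$. Take $N_l$ so large that, with probability at least $1-y/h$, some message of block $l$ has a lifetime reaching step $t_{L+1}$. At most $L$ reads can come from earlier blocks. So on this event some letter of block $l$ is read. Thus, with probability at least $1-y$, every block is read and $u=u^*$.

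Use the following pure memoryless strategy.

- In *write* with `coin` empty, start a trial if `in` equals $\hat u$, and append the next letter if `in` is a proper prefix of $\hat u$. In all other configurations of *write*, do nop.
- Elsewhere, take a receive rule whenever one is enabled, and otherwise follow the program. If the program is blocked, go to *clean* on track A and to *dead* on track B.

Cleaning ends almost surely, since old messages are eventually lost. Writing ends almost surely too. Otherwise both channels would be empty infinitely often, and each time $\hat u$ would be written without loss with a fixed positive probability.

All trials start from the same configuration. Each reaches *goal* with probability at least $(1-y)\eta x\ge\eta x/2$. Each reaches *dead* with probability at most $2y$, since this requires either $u\ne u^*$ or the failure of all tests on track B. Therefore
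$$\Pr(\Diamond goal)\ \ge\ 1-\frac{4y}{\eta x}\ =\ 1-\frac{4}{\eta\,(2P(w))^r}.$$
This tends to 1 as $r\to\infty$. So the supremum is 1, already over pure memoryless strategies. ∎

Reaching an absorbing state is a parity objective with two colours, so Theorem 4 also applies to the games of [1]. The proof uses two channels and the loss rate $1/2$. It does not address systems with a single channel.
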